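# A short proof of the no-splash theorem for α-SQG patches

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev and Luo proved that two branches of an α-SQG patch boundary cannot collide while a power of its Hölder norm is integrable in time, and they bounded the distance between the branches from below. We give a short, self-contained proof for all $0<\alpha<1$, including the endpoint regularity. The central velocity estimate reduces to one pointwise inequality and two elementary integrals. The resulting bound is scale invariant and improves the known exponent when $\alpha>1/2$.

## 1. Setting and results

### Patch solutions

Fix $0<\alpha<1$. Let $\omega=\sum_j\theta_j\chi_{\Omega_j}$ be a finite sum, where the $\Omega_j\subset\mathbb R^2$ are bounded open sets whose boundaries are disjoint simple closed $C^1$ curves. Put $\Gamma=\bigcup_j\partial\Omega_j$ and $\Theta=\sum_j|\theta_j|$. With $\nu$ a unit normal and $z^\perp=(z_2,-z_1)$, the normal velocity at $x\in\Gamma$ is

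$$
v(x)=\lim_{\varepsilon\to0}v_\varepsilon(x),\qquad 
v_\varepsilon(x)=\nu(x)\int_{|x-y|>\varepsilon}\frac{\nu(x)\cdot(x-y)^\perp}{|x-y|^{2+2\alpha}}\,\omega(y)\,dy .
$$

As in [KL], $\omega$ is a *patch solution* on $[0,T)$, $T<\infty$, if each $\partial\Omega_j(t)$ is continuous in the Hausdorff distance $d_H$ and, for every $t$,

$$
d_H\big(\Gamma(t+h),\ \{x+hv(x,t):x\in\Gamma(t)\}\big)=o(h)\quad\text{as }h\downarrow0. \tag{1}
$$

Throughout,

$$
k=\lceil2\alpha\rceil,\qquad 2\alpha-k+1\le\gamma\le1,\qquad \beta=k+\gamma-1\ge2\alpha .
$$

Let $N(t)\ge1$ be the largest $C^{k,\gamma}$ norm of the arc-length parametrizations of the boundary curves. A *$C^{k,\gamma}$ patch solution* is one for which $N$ is locally bounded on $[0,T)$.

### Gaps and splashes

A *gap* on $[t_0,T)$ is either of the following functions $d(t)$.

* **Global gap.** The least distance between two points of $\Gamma(t)$ that lie on different curves, or on the same curve at arc-length distance at least $\eta$. Here $\eta>0$ is fixed and is at most half the length of each curve.
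* **Local gap.** The distance between two *branches* $\mathcal C_1(t)$ and $\mathcal C_2(t)$. These are the only components of $\Gamma(t)$ in a fixed ball $B_\rho(x_0)$, and the distance between their closures is attained only in $B_{\rho/2}(x_0)$.

A *closest pair* is a pair of points realizing the minimum. Because the curves move continuously, $d$ is positive and continuous on $[t_0,T)$, and limits of closest pairs are closest pairs. The appendix checks these routine facts.

Distinct points $p,q\in\Gamma$ are *admissible at scale $R$* if $\Gamma\cap(B_R(p)\cup B_R(q))$ is contained in two arcs $\Lambda_p\ni p$ and $\Lambda_q\ni q$ of $\Gamma$ that are graphs over a line perpendicular to $q-p$ and satisfy $\operatorname{dist}(\Lambda_p,\Lambda_q)=|p-q|$. This is [KL, Definition 3.1], with the graph representation used in the proof of Proposition 3.2 there. The geometric hypothesis of [KL] is:

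**(A)** For some $c>0$ and almost every $t$, every closest pair is admissible at scale $cN(t)^{-1/\beta}$.

A *splash* occurs at time $T$ if a local gap satisfying (A) tends to $0$ as $t\to T$.

Condition (A) expresses that only two sheets meet: neither branch folds back to put a third sheet next to the closest points. In [KL] it is an explicit hypothesis of Theorem 1.4. For Theorem 1.2 it is treated as part of the meaning of a two-branch splash (see the proof of Proposition 3.3 there). One may instead express the simplicity of each branch by an arc-chord bound, as [KL] does outside the ball. We show in Corollary 2(c) that (A) then follows. Collisions of three or more sheets are treated neither in [KL] nor here.

### Known results

Gancedo and Strain [GS] excluded splashes of smooth fronts for $\alpha=1/2$, with a double exponential lower bound on the distance. The theorem we reprove is the following.

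**Theorem (Kiselev–Luo [KL, Theorems 1.2 and 1.4]).** *Let $\mu=(k-1+2\alpha)/\beta$. If a $C^{k,\gamma}$ patch solution has a splash at time $T$, then $\int_0^TN^\mu\,dt=\infty$. If the global gap satisfies (A), and a uniform arc-chord bound holds on arcs of length at most $\eta$, then $d(t)\ge d(0)\exp(-C\int_0^tN^\mu)$.*

Independently, Jeon and Zlatoš [JZ] excluded two-sheet splashes for all $\alpha$ when $N$ is bounded. Their lower bound is exponential for $\beta>2\alpha$ and double exponential at the endpoint $\beta=2\alpha$. For $\alpha\le1/4$ and bounded $C^{1,2\alpha/(1-2\alpha)}$ norm, they also excluded collisions of any number of sheets. I know of no earlier proof of the full statement above other than that of [KL].

### What is new

Let $\tau$ be the unit tangent, as a periodic function of arc length. We measure regularity by the single quantity

$$
Z=\sup\frac{|\tau(s+h)+\tau(s-h)-2\tau(s)|}{h^{2\alpha}},
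$$

where the supremum is over all boundary curves, all $s$ and all $h>0$.

**Theorem 1.** *Let $d$ be a gap of a patch solution on $[t_0,T)$. Let $R(t)>0$ be measurable, and let $Z$ and $1/R$ be locally bounded. Suppose that for almost every $t$, every closest pair is admissible at scale $R(t)$. Then, with $C_\alpha=864/\alpha$,*

$$
d(t)\ge d(t_0)\exp\Big(-C_\alpha\Theta\int_{t_0}^t\big(Z+R^{-2\alpha}\big)\,dt'\Big),\qquad t_0\le t<T .
$$

**Corollary 2.** *Consider a $C^{k,\gamma}$ patch solution.*

*(a) If a gap satisfies (A), then $d(t)\ge d(t_0)\exp(-C\int_{t_0}^tN^{2\alpha/\beta})$, where $C=C(\alpha,\Theta,c)$.*

*(b) If a splash occurs at time $T$, then $\int_0^TN^{2\alpha/\beta}\,dt=\infty$.*

*(c) Suppose that along each branch of a local gap, arc length is at most $K$ times chord length, with $K$ independent of $t$. Then (A) holds, and $d(t)\to0$ forces $\int_0^TZ\,dt=\infty$.*

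Since $N\ge1$ and $2\alpha/\beta\le\mu$, parts (a) and (b) contain the Kiselev–Luo theorem. They do not need its arc-chord assumption, and for $\alpha>1/2$ the exponent is strictly smaller. The integral $\int Z\,dt$ is invariant under the scaling $\omega(\lambda x,\lambda^{2\alpha}t)$ of the equation.

Following closest points is the strategy of [GS, KL, JZ], and reflecting across the line through them is the idea of [KL]. The velocity estimate in [KL] then uses three regions. Each of the two near regions yields three integrals, with separate expansions for $k=1$ and $k=2$. The far region needs two cases according to the size of $|p-q|$, and one of them is split again. Two observations replace this work.

1. With the origin at the midpoint of $p$ and $q$, the difference of the two kernels obeys a single algebraic bound, (6) below. It serves both near and far from the pair, for every value of $|p-q|$.
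2. The two components of the second difference of $\tau$ control the slope and the asymmetry of the curve. So all $\alpha,k,\gamma$ are handled at once, and one dilation removes the norms from the computation.

No result from the cited papers on patches is used.

## 2. The shape of one curve

**Lemma 3.** *Suppose $Z\le1/16$, and let $\Gamma$ have a horizontal tangent at $p=(0,p_2)$. The arc extending a length $2$ on each side of $p$ is the graph of a function $f$ over an interval containing $[-1,1]$, and*

$$
|f(s)-p_2|\le|s|^{1+\alpha},\qquad |f(s)-f(-s)|\le|s|^{1+2\alpha}\qquad(|s|\le1). \tag{2}
$$

*Proof.* Let $x(h)$ be the arc-length parametrization with $x(0)=p$ and $\tau(0)=(1,0)$. The two components of the second difference give

$$
\big(1-\tau_1(h)\big)+\big(1-\tau_1(-h)\big)\le Z|h|^{2\alpha},\qquad |\tau_2(h)+\tau_2(-h)|\le Z|h|^{2\alpha}. \tag{3}
$$

Both terms in the first sum are nonnegative. Hence $\tau_1\ge3/4$ for $|h|\le2$, which gives the graph. Also $\tau_2^2\le2(1-\tau_1)\le|h|^{2\alpha}/8$. At $s=x_1(h)$ we have $|h|\le\frac43|s|$, so

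$$
|f'(s)|=|\tau_2|/\tau_1\le(4/3)^2\,8^{-1/2}|s|^\alpha\le|s|^\alpha .
$$

This proves the first bound and shows that $f$ is $1$-Lipschitz on $[-1,1]$. Since $f(x_1(h))=x_2(h)$, for $0\le s\le1$ we get

$$
|f(s)-f(-s)|\le|s-x_1(s)|+|s+x_1(-s)|+|x_2(s)-x_2(-s)|\le2Zs^{1+2\alpha}.
$$

The last step is (3) integrated over $[0,s]$. ∎

## 3. The velocity

Write $\bar y=(-y_1,y_2)$ and

$$
E=\{y:\ y_1>0,\ \omega(y)\ne\omega(\bar y)\}.
$$

For $p$ as in Lemma 3, the kernel is odd in $y_1$, so

$$
v_\varepsilon(p)=e_2\int_{E\setminus B_\varepsilon(p)}\frac{y_1}{|y-p|^{2+2\alpha}}\big(\omega(y)-\omega(\bar y)\big)\,dy . \tag{4}
$$

Define the square $Q_p=p+(-1,1)^2$ and the *horn*

$$
H_p=\{(s,y_2):\ 0<s<1,\ y_2\text{ lies in the closed interval between }f(s)\text{ and }f(-s)\}.
$$

By (2), the graph of $f$ crosses $Q_p$ from its left side to its right side.

Suppose that $\Gamma$ meets an open rectangle $Q=(-1,1)\times I$ in exactly one such graph over $(-1,1)$, or in two disjoint ones. Then

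$$
E\cap Q\ \text{ is contained in the union of their horns.} \tag{5}
$$

Indeed, a point $y\in Q$ with $y_1>0$ outside the horns is on the same side of each graph as $\bar y$. So $y$ and $\bar y$ lie in the same component of $Q\setminus\Gamma$, where $\omega$ is constant.

**Lemma 4.** *If $Z<\infty$, then $v$ exists and is continuous on $\Gamma$.*

*Proof.* The curves are compact, disjoint, simple and $C^1$. So after a large dilation, $Z\le1/16$, and any two points of $\Gamma$ within distance $\sqrt2$ are within arc length $2$. For every $p\in\Gamma$, in coordinates as in Lemma 3, (5) then applies to $Q_p$. By (2), the part of (4) within distance $\delta<1$ of $p$ is bounded absolutely by

$$
2\Theta\int_0^\delta s^{-1-2\alpha}s^{1+2\alpha}\,ds=2\Theta\delta .
$$

Thus the continuous functions $v_\varepsilon$ converge uniformly, and (4) holds with $\varepsilon=0$. ∎

The next proposition is the main step.

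**Proposition 5.** *If $Z<\infty$ and $p,q$ are admissible at scale $R$, then*

$$
|v(p)-v(q)|\le C_\alpha\Theta\,(Z+R^{-2\alpha})\,|p-q| .
$$

*Proof.* Dilation by $\lambda$ multiplies each of $Z$, $R^{-2\alpha}$ and $|v(p)-v(q)|/|p-q|$ by $\lambda^{-2\alpha}$. So we may assume $Z+R^{-2\alpha}=1/16$, and then $R\ge4$.

Choose coordinates with $p=(0,-a)$ and $q=(0,a)$, $a>0$. The tangents at $p$ and $q$ are horizontal, because the pair minimizes the distance between $\Lambda_p$ and $\Lambda_q$. The two graphs over $(-1,1)$ given by Lemma 3 are distinct components of $\Gamma\cap\{|y_1|<1\}$. By admissibility they make up all of $\Gamma\cap(Q_p\cup Q_q)$. Applying (5) to each component of $Q_p\cup Q_q$ gives

$$
E\cap(Q_p\cup Q_q)\subset H_p\cup H_q .
$$

The squared distances from $y$ to $p$ and $q$ are, in some order,

$$
m=y_1^2+(|y_2|-a)^2,\qquad M=y_1^2+(|y_2|+a)^2 .
$$

By (4), $|v(p)-v(q)|\le2\Theta\int_EW\,dy$, where $W=y_1(m^{-1-\alpha}-M^{-1-\alpha})$. Since $1-(m/M)^{1+\alpha}\le2(1-m/M)=8a|y_2|/M$,

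$$
W\le\frac{8a\,y_1|y_2|}{m^{1+\alpha}\,M}. \tag{6}
$$

*Outside the squares,* $m\ge1$. Using $2y_1|y_2|\le M$, this part of $E$ contributes at most

$$
4a\int_{y_1>0,\ m\ge1}m^{-1-\alpha}\,dy\le 4a\cdot2\pi\int_1^\infty r^{-1-2\alpha}\,dr=\frac{4\pi a}{\alpha}.
$$

*On either horn,* by (2), the section $y_1=s$ has length at most $s^{1+2\alpha}$, and $|y_2|\le a+s^{1+\alpha}$ on it. Using $m\ge s^2$ and $M\ge s^2+a^2$, each horn contributes at most

$$
8a\int_0^1\frac{a+s^{1+\alpha}}{s^2+a^2}\,ds\le8a\Big(\frac\pi2+\frac1\alpha\Big).
$$

The total is at most $54a/\alpha$. Since $2a=|p-q|$ and $16\cdot54=864$, the proposition follows. ∎

## 4. Proof of Theorem 1

Call $t$ *good* if the admissibility hypothesis holds at time $t$. Fix any $t\in[t_0,T)$. Choose good times $t_n=t+h_n$ with $h_n\downarrow0$, and closest pairs $(p_n,q_n)$ at these times. Along a subsequence they converge to a closest pair $(p,q)$ at time $t$.

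Take $\sigma>0$ with $\sigma\le\min(R(t_n),d(t_n))$ for all $n$. By admissibility, the parts of $\Gamma(t_n)$ in $B_\sigma(p_n)$ and in $B_\sigma(q_n)$ are at distance $d(t_n)$. Passing to the limit, the parts of $\Gamma(t)$ in $B_\sigma(p)$ and in $B_\sigma(q)$ are at distance $d(t)$.

Write $v=v(\cdot,t)$. By (1) there are $x_n,y_n\in\Gamma(t)$ with

$$
p_n=x_n+h_nv(x_n)+o(h_n),\qquad q_n=y_n+h_nv(y_n)+o(h_n).
$$

Since $v$ is bounded, $x_n\to p$ and $y_n\to q$. Hence $|x_n-y_n|\ge d(t)$ for large $n$, and by continuity of $v$,

$$
d(t_n)\ge d(t)-h_n|v(p)-v(q)|-o(h_n).
$$

So the upper right Dini derivative satisfies $D^+\log d\ge-g$ everywhere, for some finite function $g$. By Proposition 5 we may take $g=C_\alpha\Theta(Z+R^{-2\alpha})$ at all good times.

This inequality is integrated in the standard way. Fix $t_1<T$ and $\varepsilon>0$. By the Vitali–Carathéodory theorem [R, Theorem 2.25], the integrable function $g$ has a lower semicontinuous majorant $G>g$ on $[t_0,t_1]$ with $\int G<\int g+\varepsilon$. The continuous function $F(t)=\log d(t)+\int_{t_0}^tG$ has $D^+F>0$ on $[t_0,t_1)$, so its maximum is attained at $t_1$. Thus $F(t_1)\ge F(t_0)$. Let $\varepsilon\to0$. ∎

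## 5. Proof of Corollary 2

The second difference $\tau(s+h)+\tau(s-h)-2\tau(s)$ has length at most $2Nh^\beta$. This is immediate for $k=1$, and for $k=2$ it follows on writing the difference as $\int_0^h(\tau'(s+r)-\tau'(s-r))\,dr$. Its length is also at most $4$. Since $\min(1,Nh^\beta)\le(Nh^\beta)^{2\alpha/\beta}$,

$$
Z\le4N^{2\alpha/\beta}. \tag{7}
$$

Theorem 1 with $R=cN^{-1/\beta}$ now gives (a), and (b) follows by letting $t\to T$. This completes the proof of the Kiselev–Luo theorem.

For (c), note that $K\ge1$, and put

$$
\ell=\min\big(\rho/4,\ (16Z)^{-1/(2\alpha)}\big),\qquad R=\ell/K .
$$

Let $p\in\mathcal C_1$, $q\in\mathcal C_2$ be a closest pair. Let $\Lambda_p,\Lambda_q$ be the arcs extending a length $2\ell$ on each side of these points. They stay in $B_\rho(x_0)$, so they lie in the respective branches and are at distance $|p-q|$. By Lemma 3, rescaled, they are graphs over a line perpendicular to $q-p$.

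A point $y\in\Gamma\cap(B_R(p)\cup B_R(q))$ lies on one of the branches, say $\mathcal C_1$. Then $|y-p|<2R$, because $|p-q|\le|y-q|$. So $y$ is within arc length $2KR=2\ell$ of $p$, and $y\in\Lambda_p$.

The pair is therefore admissible at scale $R$. By (7), $R\ge cN^{-1/\beta}$ for some $c>0$, which is (A). Since $R^{-2\alpha}\le C(1+Z)$, Theorem 1 gives the last assertion. ∎

## Appendix: continuity of the gap

Let $Z$ be locally bounded and let $t_n\to t<T$. The first inequality in (3) holds for any value of $Z$ and gives $|\tau(s+h)-\tau(s)|^2\le2Z|h|^{2\alpha}$. (This use of $|\tau|=1$ is familiar in contour dynamics; compare [GNP, (2.8)].) By Arzelà–Ascoli, any arc-length parametrizations of the curves $\partial\Omega_j(t_n)$ have a subsequence converging in $C^1_{\rm loc}(\mathbb R)$ to one of $\partial\Omega_j(t)$. In particular, $Z$ and $N$ are lower semicontinuous, hence measurable.

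Let $P$ be a $C^1$ retraction of an annular neighbourhood of $\partial\Omega_j(t)$ onto that curve. For large $n$, its restriction to $\partial\Omega_j(t_n)$ is a covering map that moves points by $o(1)$ and changes lengths by a factor $1+o(1)$. It is a bijection, because a simple closed curve winds at most once around an annulus.

For the global gap, it follows that the sets of competing pairs converge in the Hausdorff distance.

For the local gap, take compact connected pieces of the two branches at time $t$ that cover $\Gamma(t)\cap B_{3\rho/4}(x_0)$. For large $n$, their preimages in $\Gamma(t_n)$ lie in $B_\rho(x_0)$ and cover $\Gamma(t_n)\cap B_{\rho/2}(x_0)$, which meets both branches. So the preimages lie in different branches and contain all closest pairs.

In both cases $d(t_n)$ is the minimum of $|x-y|$ over compact sets of pairs that converge to the corresponding set at time $t$. Hence $d(t_n)\to d(t)>0$, and limits of closest pairs are closest pairs.
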